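# A short proof of Xiao's theorem on singular vectors in Verma modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Xiao extended the action of a complex semisimple Lie algebra on a Verma module to a space of formal series. He showed that complex powers of the simple root vectors define an action of the Weyl group, that the singular vectors are the multiples of the series $w(1)$, and that $w(1)$ is a polynomial exactly when strong linkage holds. We give a short proof of all three statements that is uniform in the root system. The open Borel orbit on the nilradical replaces Xiao's case-by-case study of root posets. The polynomiality criterion, which contains the BGG–Verma theorem, follows from an exchange lemma proved by a single commutator computation.

## 1. Introduction

### 1.1. Notation

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ be a complex semisimple Lie algebra, with positive roots $\Phi^+$, simple roots $\Delta$ and Weyl group $W$. Put $\mathfrak b=\mathfrak h\oplus\mathfrak n$, $U=U(\mathfrak n^-)$ and $\mathbb N=\{0,1,2,\dots\}$. For $\beta\in\Phi^+$, let $E_\beta,F_\beta$ be Chevalley root vectors of weights $\beta,-\beta$, and let $H_\beta=[E_\beta,F_\beta]$. Let $\operatorname{ht}$ be the linear form on $\mathfrak h^*$ that equals $1$ on $\Delta$. With $\rho$ the half sum of the positive roots, put
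$$w\cdot\mu=w(\mu+\rho)-\rho,\qquad k_\gamma(\mu)=\langle\mu+\rho,\gamma^\vee\rangle .$$
Thus $s_\gamma\cdot\mu=\mu-k_\gamma(\mu)\gamma$.

A *link* $\mu\xrightarrow{\gamma}\nu$ means that $\gamma\in\Phi^+$, $k_\gamma(\nu)\in\mathbb Z_{>0}$ and $\mu=s_\gamma\cdot\nu$. We say that $\mu$ is *strongly linked* to $\nu$ if there is a chain of links, possibly empty, from $\mu$ to $\nu$.

Fix $\lambda\in\mathfrak h^*$ and an ordering $\beta_1,\dots,\beta_m$ of $\Phi^+$. Identify the Verma module $M_\lambda=Uv_\lambda$ with $\mathcal A=\mathbb C[x_\beta:\beta\in\Phi^+]$ by
$$F_{\beta_1}^{a_1}\cdots F_{\beta_m}^{a_m}v_\lambda\longmapsto x_{\beta_1}^{a_1}\cdots x_{\beta_m}^{a_m}.$$
Then $\mathfrak g$ acts by differential operators with polynomial coefficients (Lemma 1). We use the same letter for an element of $\mathfrak g$ and for its operator.

Now allow monomials $x^a$ with $a_\alpha\in\mathbb C$ for simple $\alpha$, and $a_\gamma\in\mathbb N$ for nonsimple $\gamma$. The weight of $x^a$ is $\lambda-\sum a_\beta\beta$. Let $V_\mu$ be the space of all formal linear combinations, possibly infinite, of monomials of weight $\mu$. For a nonsimple positive root $\gamma=\sum_{\alpha\in\Delta}n_\alpha\alpha$, put $y_\gamma=x_\gamma/\prod_\alpha x_\alpha^{n_\alpha}$. Then
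$$V_\mu=x^z\,\mathbb C[[y]],\qquad\text{where}\quad \lambda-\mu=\sum_{\alpha\in\Delta}z_\alpha\alpha,\quad x^z=\prod_{\alpha\in\Delta}x_\alpha^{z_\alpha}.\tag{1}$$

Xiao's space $\mathcal A_1$ of *truncated-up series* is spanned by the series $\sum_{j\in\mathbb N^\Delta}p_j\,x^{z-j}$, where $z\in\mathbb C^\Delta$ and the $p_j$ are polynomials in the nonsimple variables. Only finitely many monomials in $y$ have a given denominator, so
$$V:=\bigoplus_\mu V_\mu\ \subset\ \mathcal A_1\ \subset\ \widehat V:=\prod_\mu V_\mu .$$
Differential operators act termwise on these three spaces, and each has weight spaces $V_\mu$. A *singular vector* is a nonzero element of some $V_\mu$ that is killed by $E_\alpha$ for all $\alpha\in\Delta$, and hence by $\mathfrak n$.

As in [Xi], we assume that the ordering is *good*: the operators $F_\alpha$ and $x_\alpha$ commute for each $\alpha\in\Delta$. This condition does not involve $\lambda$, and good orderings exist (§2). For $\alpha\in\Delta$ and $c\in\mathbb C$, define
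$$F_\alpha^c=\sum_{p\ge0}\binom cp\,x_\alpha^{c-p}(F_\alpha-x_\alpha)^p,\qquad s_\alpha(f)=F_\alpha^{k_\alpha(\mu)}f\quad(f\in V_\mu).\tag{2}$$
We check convergence in §2. On $\widehat V$, the operator $s_\alpha$ is applied to each weight component.

### 1.2. The theorem

**Theorem** ([Xi, Theorems A, B, C]). *For every $\mathfrak g$, every $\lambda\in\mathfrak h^*$ and every good ordering, the following hold.*

**(A)** *The operators $s_\alpha$ define a representation of $W$ on $\widehat V$ and on $V$, with $wV_\mu=V_{w\cdot\mu}$.*

**(B)** *The solution space of the system $E_\alpha f=0$ $(\alpha\in\Delta)$, in $\mathcal A_1$ and even in $\widehat V$, is spanned by $\{w(1):w\in W\}$. The singular vectors are the nonzero multiples of the $w(1)$.*

**(C)** *A singular vector of weight $\mu$ is a polynomial, and so a singular vector of $M_\lambda$, if and only if $\mu$ is strongly linked to $\lambda$.*

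**A correction to the wording of (A).** In [Xi], the same componentwise formula is said to make $\mathcal A_1$ itself a representation. However, $\mathcal A_1$ is not stable under $s_\alpha$. The series $\sum_{j\ge0}x_\alpha^{-j}$ lies in $\mathcal A_1$, but its image contains $x_\alpha^{k_\alpha(\lambda)+j}$ with coefficient $1$ for every $j\ge0$, and so is not truncated. One must either restrict to the span $V$ of the weight vectors of $\mathcal A_1$, or allow values in $\widehat V$. Part (A) covers both readings. In particular, it gives the relations of $W$ on every element of $\mathcal A_1$.

### 1.3. Previous work

Malikov, Feigin and Fuchs [MFF] expressed singular vectors by complex powers of root vectors; see also [FM]. Xu [Xu] introduced the truncated series and proved (A) and (B) for $\mathfrak{sl}_n$. Xiao [Xi] treated all semisimple $\mathfrak g$, and his is the only proof of the whole theorem that I know. Its key step is the uniqueness of a singular vector of given weight. He passes to leading terms and reduces uniqueness to the rank of a matrix of structure constants. He then finds this rank type by type, using diagrams of root posets and explicit determinants [Xi, §6].

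Given (B), part (C) is equivalent to the BGG–Verma theorem: $M_\mu$ embeds in $M_\lambda$ if and only if $\mu$ is strongly linked to $\lambda$. Sufficiency is due to Verma [V], and necessity to Bernstein, Gelfand and Gelfand [BGG]. The textbook proof [H3, Chapters 4–5] obtains sufficiency first for integral weights and then by Zariski density. It obtains necessity from the Jantzen filtration [J] and the Shapovalov determinant. That method also covers composition factors, which we do not consider.

Xiao's proof of (C) is more elementary [Xi, §4.2]. It rests on a lifting proposition with two integrality cases, each proved by lowering an exponent step by step. The same descent is used to construct Shapovalov elements; see [Mu, §2] for a recent account.

### 1.4. What is new

The contribution is the proof, chiefly the following two steps.

1. **Uniqueness without classification** (Lemma 3). The leading part of a singular vector, divided by $x^z$, is a $\mathfrak b$-invariant rational function on $\mathfrak n$, and is therefore constant. This replaces all of [Xi, §6].

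2. **An exchange lemma with no integrality hypothesis** (Lemma 4). The operator $s_\alpha$ sends each singular vector of $M_\nu$ into $M_\nu$ or into $M_{s_\alpha\cdot\nu}$. The proof applies $E_\alpha$ once. Both directions of (C) follow from this one statement.

In addition, one generating function replaces the inductive computations of [Xi, §2.2], and one interpolation lemma supplies every identity for complex powers.

The use of leading terms and polynomial interpolation comes from [Xi], and the two inductions in §5 are shortened forms of his. The principal $\mathfrak{sl}_2$ in §3 is classical [K]. The generating function in §2 is the standard computation of vector fields on the big cell.

We assume the PBW theorem, finite-dimensional $\mathfrak{sl}_2$-theory, and basic facts on root systems, including the Coxeter presentation of $W$ [H2, §§1.6–1.9]. We also use Harish-Chandra's theorem once, for the same purpose as Xiao:

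> The centre of $U(\mathfrak g)$ acts on any highest weight vector of weight $\mu$ by a character $\chi_\mu$, and $\chi_\mu=\chi_\lambda$ implies $\mu\in W\cdot\lambda$ [H1, §§23.2–23.3].

No result of [Xi] and no theorem on homomorphisms of Verma modules is used.

## 2. Differential operators and complex powers

Let $\mathcal D$ be the Weyl algebra generated by the $x_\beta$ and $\partial_\beta=\partial/\partial x_\beta$, graded by $\deg x_\beta=1$ and $\deg\partial_\beta=-1$. It acts faithfully on $\mathcal A$. Identify $\mathcal A$ with the symmetric algebra $S(\mathfrak g/\mathfrak b)$ by $x_\beta=F_\beta+\mathfrak b$. For $X\in\mathfrak b$, let $D_X$ be the derivation of $\mathcal A$ induced by $\operatorname{ad}X$.

**Lemma 1.** *The Lie algebra $\mathfrak g$ acts on $\mathcal A$ by elements of $\mathcal D$. For $H\in\mathfrak h$ and $\beta\in\Phi^+$,*
$$H=\lambda(H)+D_H,\qquad F_\beta=x_\beta+(\text{degree}\le0),\qquad E_\beta=D_{E_\beta}+(\text{degree}<0).$$

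*Proof.* Put $g=e^{t_1F_{\beta_1}}\cdots e^{t_mF_{\beta_m}}\in U[[t]]$. Then $gv_\lambda=e^{t\cdot x}$, where $t\cdot x=\sum t_ix_{\beta_i}$.

Each $\operatorname{ad}F_\beta$ is nilpotent on $\mathfrak g$. Hence $g^{-1}Xg\in\mathfrak g[t]$ for $X\in\mathfrak g$. Likewise, $Y_i=g^{-1}\,\partial g/\partial t_i$ is $F_{\beta_i}$ plus a $\mathbb C[t]$-combination of the $F_\gamma$ with $\operatorname{ht}\gamma>\operatorname{ht}\beta_i$. By unitriangularity, the $Y_i$ form a $\mathbb C[t]$-basis of $\mathfrak n^-[t]$. So
$$g^{-1}Xg=\sum_i p_i(t)Y_i+B,\qquad p_i\in\mathbb C[t],\quad B\in\mathfrak b[t].$$
Write $Bv_\lambda=q(t)v_\lambda$. Multiplying on the left by $g$ and applying the result to $v_\lambda$ gives
$$Xe^{t\cdot x}=\Big(\sum_i p_i(t)x_{\beta_i}+q(t)\Big)e^{t\cdot x}=\Big(\sum_i x_{\beta_i}p_i(\partial)+q(\partial)\Big)e^{t\cdot x}.$$
Comparing coefficients of the monomials in $t$ shows that $X$ acts by an element of $\mathcal D$.

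The formula for $H$ records the weights of the PBW monomials. The formula for $F_\beta$ holds because reordering a product in $U$ changes it only by terms of lower degree. Finally, for $X\in\mathfrak b$, with the convention $\lambda(\mathfrak n)=0$,
$$(X-\lambda(X))F_{\gamma_1}\cdots F_{\gamma_d}v_\lambda=\sum_iF_{\gamma_1}\cdots[X,F_{\gamma_i}]\cdots F_{\gamma_d}v_\lambda .$$
By induction on $d$, the action of $\mathfrak b$ does not raise degree. So the $\mathfrak b$-components of the brackets contribute only in degrees below $d$, while their $\mathfrak n^-$-components give $D_X$ in degree $d$. ∎

By faithfulness we obtain an algebra homomorphism $U(\mathfrak g)\to\mathcal D$, so $\widehat V$ is a $\mathfrak g$-module.

**Good orderings exist.** Order $\Phi^+$ by nonincreasing height. For $\alpha\in\Delta$, the root vectors preceding $F_\alpha$ span an ideal $\mathfrak a$ of $\mathfrak n^-$. A PBW monomial has the form $uF_\alpha^ju'$, with $u\in U(\mathfrak a)$ and $u'$ a monomial in the later root vectors. We have
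$$F_\alpha\,uF_\alpha^ju'=uF_\alpha^{j+1}u'+[F_\alpha,u]F_\alpha^ju',\qquad [F_\alpha,u]\in U(\mathfrak a).$$
This operation commutes with raising $j$ by one, that is, with $x_\alpha$.

**Leading parts.** Each $y_\gamma$ has degree $1-\operatorname{ht}\gamma<0$, so only finitely many monomials in $y$ have degree above a given bound. By (1), a nonzero $f\in V_\mu$ therefore has a homogeneous part of highest degree, $\operatorname{in}(f)\in x^z\mathbb C[y]$. Call $f$ *monic* if $\operatorname{in}(f)=x^z$.

If $u\in U$ is a nonzero weight vector, Lemma 1 gives $\operatorname{in}(uf)=\operatorname{in}(uv_\lambda)\operatorname{in}(f)\ne0$. Separating the weight components of a general $u$, we get
$$uf\ne0\qquad\text{whenever }0\ne u\in U\text{ and }0\neq f\in V_\mu.\tag{3}$$

The $p$-th term of the series in (2) is $x_\alpha^c$ times an operator that preserves weight and lowers degree by at least $p$. So the series converges coefficientwise, defines a map $V_\mu\to V_{\mu-c\alpha}$, and satisfies
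$$\operatorname{in}(F_\alpha^cf)=x_\alpha^c\operatorname{in}(f).\tag{4}$$
For $c\in\mathbb N$ it is the ordinary power of $F_\alpha$, because the ordering is good.

**Lemma 2 (interpolation).** *Let $T(c)$, for $c\in\mathbb C^r$, be a finite $\mathbb C[c]$-linear combination of products of Chevalley basis elements and powers $F_\alpha^{\ell(c)}$, with $\alpha$ simple and $\ell$ affine. Assume that all the products shift weights by the same amount. If $T(c)$ kills $\mathcal A$ whenever the coordinates of $c$ are sufficiently large integers, then $T(c)=0$ on $V$ for all $c$.*

*Proof.* Identify each $V_\mu$ with $\mathbb C[[y]]$ by (1). Each factor then acts by a matrix, indexed by the monomials $y^b$, whose entries are polynomials in $(z,c)$. It raises the degree in $\mathbb C[[y]]$ by a bounded amount, so each row has only finitely many nonzero entries. Both properties pass to products and sums, and hence to $T(c)$.

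Fix $b$. When the $z_\alpha$ are large integers, $x^zy^b$ lies in $\mathcal A$. So every entry in column $b$ of $T(c)$ vanishes when all coordinates of $(z,c)$ are large integers. A polynomial with this property is zero. ∎

Lemma 2 extends the following standard identities from integer to complex exponents. Here $\alpha,\beta\in\Delta$ and $u\in U$, and $N$ is chosen so that $(\operatorname{ad}F_\alpha)^{N+1}u=0$. For the last identity it suffices to treat PBW monomials $u$.
$$F_\alpha^cF_\alpha^d=F_\alpha^{c+d},\qquad [E_\beta,F_\alpha^c]=\delta_{\alpha\beta}\,c\,F_\alpha^{c-1}(H_\alpha+1-c),\tag{5}$$
$$F_\alpha^c\,u=\sum_{j=0}^N\binom cj(\operatorname{ad}F_\alpha)^j(u)\,F_\alpha^{c-j}\ \in\ UF_\alpha^{c-N}.\tag{6}$$
In particular, if $f$ is singular of weight $\mu$, then
$$E_\beta F_\alpha^cf=\delta_{\alpha\beta}\,c\,\big(k_\alpha(\mu)-c\big)F_\alpha^{c-1}f.\tag{7}$$
By (4) and (7), the map $s_\alpha\colon V_\mu\to V_{s_\alpha\cdot\mu}$ **takes monic singular vectors to monic singular vectors**.

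## 3. Uniqueness

**Lemma 3.** *Every singular vector is a multiple of a monic one. Each $V_\mu$ contains at most one monic singular vector.*

*Proof.* We first show that $[\mathfrak b,e]=\mathfrak n$ for $e=\sum_{\alpha\in\Delta}E_\alpha$. Choose $h=\sum_{\alpha\in\Delta} c_\alpha H_\alpha$ with $\alpha(h)=2$ for all $\alpha\in\Delta$. Then $e$, $h$ and $\sum c_\alpha F_\alpha$ form an $\mathfrak{sl}_2$-triple. In a finite-dimensional $\mathfrak{sl}_2$-module, $e$ maps the $j$-eigenspace of $h$ onto the $(j+2)$-eigenspace for every $j\ge0$. The eigenspaces of $\operatorname{ad}h$ with $j\ge0$ sum to $\mathfrak b$, and those with $j\ge2$ sum to $\mathfrak n$. So $[\mathfrak b,e]=\mathfrak n$. Surjectivity is a Zariski open condition, and hence
$$[\mathfrak b,Y]=\mathfrak n\quad\text{for all }Y\text{ in a dense open subset of }\mathfrak n.\tag{8}$$

Now let $f\in V_\mu$ be singular, and write $\operatorname{in}(f)=x^z\varphi$ with $\varphi\in\mathbb C[y]$. For $\beta\in\Phi^+$, the top-degree part of the equation $E_\beta f=0$ is $D_{E_\beta}(x^z\varphi)=0$, by Lemma 1. For simple $\alpha$ we have $[E_\beta,F_\alpha]\in\mathfrak b$, so $D_{E_\beta}x_\alpha=0$. Therefore $D_{E_\beta}\varphi=0$. Also $D_Hy_\gamma=0$ for $H\in\mathfrak h$. Thus $D_X\varphi=0$ for every $X\in\mathfrak b$.

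The Killing form identifies the $\mathfrak b$-module $\mathfrak g/\mathfrak b$ with $\mathfrak n^*$. This makes $\varphi$ a rational function on $\mathfrak n$, with
$$0=(D_X\varphi)(Y)=-d\varphi_Y([X,Y])\qquad(X\in\mathfrak b).$$
By (8), $d\varphi=0$, so $\varphi$ is constant. This proves the first assertion.

The difference of two monic singular vectors in $V_\mu$ is killed by $\mathfrak n$ and has no $x^z$ term. By the first assertion, it is zero. ∎

## 4. Proofs of (A) and (B)

**Proof of (A).** Since $k_\alpha(s_\alpha\cdot\mu)=-k_\alpha(\mu)$, identity (5) gives $s_\alpha^2=1$. For the braid relations, it suffices to show that any two reduced words for an element $w\in W$ give the same operator.

A reduced word $w=s_{\alpha_r}\cdots s_{\alpha_1}$ acts on $V_\nu$ by
$$P(\nu)=F_{\alpha_r}^{k_{\gamma_r}(\nu)}\cdots F_{\alpha_1}^{k_{\gamma_1}(\nu)},\qquad \gamma_i=s_{\alpha_1}\cdots s_{\alpha_{i-1}}(\alpha_i)\in\Phi^+ .$$
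Let $P'(\nu)$ come from a second reduced word for $w$. Regard both as operators on all of $V$. Each shifts weights by $w\cdot\nu-\nu$.

If $\nu$ is dominant integral, all the exponents are positive integers, so $P(\nu)$ and $P'(\nu)$ are elements of $U$. Apply §§2–3 with $\nu$ in place of $\lambda$. The vectors $P(\nu)v_\nu$ and $P'(\nu)v_\nu$ in $M_\nu$ are monic singular vectors of weight $w\cdot\nu$, so they are equal. Since $M_\nu$ is free over $U$, we get $P(\nu)=P'(\nu)$ in $U$.

Lemma 2, with the parameters $\langle\nu,\alpha^\vee\rangle$ for $\alpha\in\Delta$, now gives $P(\nu)=P'(\nu)$ on $V$ for every $\nu\in\mathfrak h^*$. In particular they agree on $V_\nu$. So the Coxeter relations hold on each weight space, and hence on $V$ and $\widehat V$. ∎

**Proof of (B).** The constant $1$ is monic and singular of weight $\lambda$. So $w(1)$ is monic and singular of weight $w\cdot\lambda$.

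Conversely, let $f$ be singular of weight $\mu$. A central element $Z\in U(\mathfrak g)$ acts on $\mathcal A$ by $\chi_\lambda(Z)$. By faithfulness, its image in $\mathcal D$ is this scalar, so $Zf=\chi_\lambda(Z)f$. Hence $\chi_\mu=\chi_\lambda$, and $\mu=w\cdot\lambda$ for some $w$ by Harish-Chandra's theorem. By Lemma 3, $f$ is a multiple of $w(1)$.

Finally, $E_\alpha$ acts termwise and maps $V_\mu$ into $V_{\mu+\alpha}$. So every weight component of a solution in $\widehat V$ is again a solution, and the solution lies in the span of the $w(1)$. ∎

## 5. The exchange lemma and the proof of (C)

In this section $\mu$ and $\nu$ range over the finite set $W\cdot\lambda$. Let $f_\mu$ be the monic singular vector of weight $\mu$, so that $s_\alpha(f_\mu)=f_{s_\alpha\cdot\mu}$. Define
$$\mu\preceq\nu\iff f_\mu\in Uf_\nu .$$
This relation is reflexive and transitive, and $\mu\preceq\nu$ implies $\nu-\mu\in\mathbb N\Delta$. Since $f_\lambda=1$, we have $Uf_\lambda=\mathcal A$. Thus $f_\mu$ is a polynomial if and only if $\mu\preceq\lambda$.

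**Lemma 4 (exchange).** *Let $s=s_\alpha$ be a simple reflection. If $\mu\preceq\nu$, then $s\cdot\mu\preceq\nu$ or $s\cdot\mu\preceq s\cdot\nu$.*

*Proof.* Write $E,F,H$ for $E_\alpha,F_\alpha,H_\alpha$, and put $k=k_\alpha(\nu)$. Since $f_{s\cdot\mu}\in F^{k_\alpha(\mu)}Uf_\nu$, identity (6) gives
$$f_{s\cdot\mu}=uF^cf_\nu\qquad\text{for some }0\neq u\in U,\ c\in\mathbb C .$$
We may assume $u\notin UF$, by absorbing right factors $F$ of $u$ into $F^c$. This process stops because each step lowers the degree of $u$.

Apply $E$ and use (7):
$$0=[E,u]F^cf_\nu+c(k-c)\,uF^{c-1}f_\nu .$$
Since $[E,\mathfrak n^-]\subset\mathfrak n^-+\mathbb CH$, we have $[E,u]\in U+UH$. As $F^cf_\nu$ is a weight vector, the first term equals $u'F^cf_\nu$ for some $u'\in U$. Hence
$$\big(u'F+c(k-c)u\big)\,F^{c-1}f_\nu=0 .$$
By (3) and (4), $u'F+c(k-c)u=0$ in $U$. Since $u\notin UF$, this forces $c=0$ or $c=k$.

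If $c=0$, then $f_{s\cdot\mu}=uf_\nu$. If $c=k$, then $f_{s\cdot\mu}=uf_{s\cdot\nu}$. ∎

We now show that $\mu\preceq\nu$ if and only if $\mu$ is strongly linked to $\nu$. The case $\nu=\lambda$ is (C). A simple reflection $s=s_\alpha$ permutes $\Phi^+\setminus\{\alpha\}$, so links can be reflected:
$$\mu\xrightarrow{\gamma}\nu\ \text{ with }\ \gamma\ne\alpha\quad\Longrightarrow\quad s\cdot\mu\xrightarrow{s\gamma}s\cdot\nu .\tag{9}$$

**Strong linkage implies $\preceq$.** By transitivity it suffices to treat a single link $\mu\xrightarrow{\gamma}\nu$. We use induction on $\operatorname{Re}\operatorname{ht}\nu$, which takes finitely many values.

We have $k_\gamma(\nu)>0$, and $\gamma^\vee$ is a sum of simple coroots. So $\operatorname{Re}k_\alpha(\nu)>0$ for some $\alpha\in\Delta$. Put $s=s_\alpha$. If $k_\alpha(\nu)$ is an integer, then $f_{s\cdot\nu}=F_\alpha^{k_\alpha(\nu)}f_\nu$ shows that $s\cdot\nu\preceq\nu$. This settles the case $\gamma=\alpha$.

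If $\gamma\ne\alpha$, then (9) and the induction hypothesis give $s\cdot\mu\preceq s\cdot\nu$. By Lemma 4, $\mu\preceq\nu$ or $\mu\preceq s\cdot\nu$. In the second case, both $\nu-\mu$ and $s\cdot\nu-\mu$ lie in $\mathbb Z\Delta$. Their difference is $k_\alpha(\nu)\alpha$, so $k_\alpha(\nu)$ is an integer. Hence $\mu\preceq s\cdot\nu\preceq\nu$.

**$\preceq$ implies strong linkage.** We use downward induction on $\operatorname{Re}\operatorname{ht}\mu$, for all $\nu$ at once. Let $\mu\preceq\nu$. We may assume that $\delta=\nu-\mu\in\mathbb N\Delta$ is nonzero. The weights $\mu+\rho$ and $\nu+\rho$ are $W$-conjugate, so
$$2\langle\mu+\rho,\delta\rangle=-\langle\delta,\delta\rangle<0 .$$
Hence $\operatorname{Re}k_\alpha(\mu)<0$ for some $\alpha\in\Delta$. Put $s=s_\alpha$, so that $\operatorname{Re}\operatorname{ht}(s\cdot\mu)>\operatorname{Re}\operatorname{ht}\mu$. By Lemma 4 and the induction hypothesis, there is a chain of links from $s\cdot\mu$ to $\nu$ or to $s\cdot\nu$.

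*Case 1: the chain ends at $\nu$.* Both $\nu-\mu$ and $\nu-s\cdot\mu$ lie in $\mathbb Z\Delta$, so $k_\alpha(\mu)$ is a negative integer. Put the link $\mu\xrightarrow{\alpha}s\cdot\mu$ in front of the chain to get a chain from $\mu$ to $\nu$.

*Case 2: the chain ends at $s\cdot\nu$.* If no link is labelled $\alpha$, reflect the whole chain by (9) to get a chain from $\mu$ to $\nu$. Otherwise, let $\kappa\xrightarrow{\alpha}s\cdot\kappa$ be the last link labelled $\alpha$. The part after this link reflects to a chain from $\kappa$ to $\nu$. Joining it to the part before this link gives a chain from $s\cdot\mu$ to $\nu$, and Case 1 applies.

This proves (C) and completes the proof of the theorem. ∎
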